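\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cS{{\cal S}}
\def\Le{\wt{\cal L}^{\ve}}
\def\Pe{\wt{\IP}^{\ve}}
\def\Ee{\wt{\IE}^{\ve}}
\def\Co{\mathring{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE INVISCID LIMIT TO THE\\ EFFECTIVE ENERGY-ENSTROPHY DIFFUSION}
\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sznitman and Widmayer proved that the enstrophy and the energy of a stationary Galerkin-Navier-Stokes type diffusion, with Brownian forcing and random stirring, converge in the inviscid limit to a diffusion in a planar cone. We give a short proof of this theorem. One energy inequality for the Fokker-Planck equation shows that occupation densities are weakly compact and asymptotically invariant under the stirring. An algebraic identity then shows that invariant densities depend only on enstrophy and energy. No mixing estimate, time discretization or analysis of singular level sets is needed. The proof also covers deterministic starting points, and any stirring strength $\kappa_\ve$ with $\kappa_\ve/\ve \to \infty$, where $\ve$ is the viscosity. This gives a quantitative criterion of the kind these authors ask for.
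\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Little is known about the small viscosity limit of the stationary measures of the randomly forced two-dimensional Navier-Stokes equation, see Chapter 5 of \cite{KS}, and the same is true of its Galerkin truncations. Sznitman and Widmayer recently found a model in which the limit can be identified. They add to a Galerkin type evolution a weak random stirring that conserves enstrophy and energy. In \cite{SWa} they construct a diffusion in a planar cone and prove a condensation bound for it. In \cite{SWb} they show that this diffusion describes enstrophy and energy in the inviscid limit. The purpose of the present article is to give a short proof of this last result.

\medskip
Here is the statement; the definitions are in Sections 1 and 2. One considers the stationary diffusion $(X_t)_{t \ge 0}$ on $\IR^N$ with generator
\begin{equation}\label{0.1}
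\Le = \wt L + \frac{1}{\ve}\,(B + \kappa \cD), \qquad \cD = \frac12 \sum_{m=1}^M Z_m^2 .
\end{equation}
The Ornstein-Uhlenbeck operator $\wt L$ accounts for dissipation and forcing. The drift $B$ and the stirring fields $Z_m$ are divergence free, and they conserve $H(x) = (|x|^2, |x|^2_{-1})$, which is twice the pair (enstrophy, energy). The main result of \cite{SWb}, Theorem 5.1 there, is that for fixed $\kappa \in (0,1]$,
\begin{equation}\label{0.2}
\mbox{the law of $(H(X_t))_{t \ge 0}$ converges weakly to $\wt P$, as $\ve \to 0$},
\end{equation}
where $\wt P$ is the law of the stationary diffusion of \cite{SWa}. Its generator is obtained from $\wt L$ by taking Gaussian conditional expectations given $H$. We prove in Theorem \ref{theo5.1} that
\begin{equation}\label{0.3}
\mbox{(\ref{0.2}) holds as soon as $\kappa = \kappa_\ve \in (0,1]$ satisfies $\kappa_\ve/\ve \to \infty$}.
\end{equation}
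Constant $\kappa$ is a special case. An explicit condition on $\kappa_\ve$ is asked for in Remark 5.2 of \cite{SWb}. The one in (\ref{0.3}) cannot be weakened to a positive lower bound on $\kappa_\ve/\ve$ without further assumptions on $B$, see Remark \ref{rem5.2}.

\medskip
The proof in \cite{SWb} cuts time into short intervals and compares $X$ on each of them with the fast motion on a level set of $H$. It needs a uniform rate of mixing on the level sets, which is derived from local charts and heat kernel bounds. Since some level sets are singular, it also needs an $L^2$-bound on the stationary density, adapted from \cite{BL}.

\medskip
We do not study the fast motion at all. To verify the limiting martingale problem, it is enough to understand the density $r$ of the occupation measure of $X$ during $[t,t']$, weighted by a bounded function of the past. We test the Fokker-Planck equation with a concave power of its solution and a radial cut-off. The drift disappears, the stirring has a favorable sign, and all error terms are controlled by the total mass. The outcome is that on any ball
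\begin{equation}\label{0.4}
\int r^{1+1/N}\,dx \le c \quad \mbox{and} \quad \int |Z_m r|\,dx \le c\,\sqrt{\ve/\kappa}.
\end{equation}
So the weak limits of $r$ are functions, and the $Z_m$ annihilate them. In the variables $y_i = x_{2i-1}^2 + x_{2i}^2$ the stirring acts in constant directions, and the level sets of $H$ are convex. Hence these limits are functions of $H$, which is all that averaging requires.

\medskip
The tools have a long history. Averaging through occupation measures is due to Kurtz \cite{Ku}. Deriving local equilibrium from a bound on the dissipation is the idea of Guo, Papanicolaou and Varadhan \cite{GPV}, and it is applied to perturbed Hamiltonian systems in \cite{DLPS}. Energy estimates that do not see a divergence free drift come from the method of Nash \cite{Na}. They underlie \cite{BL}, as well as the Dirichlet form approach to averaging of Barret and von Renesse \cite{BR}. Averaging with a fast conservative noise and one first integral is treated in \cite{FW}. Concave powers of solutions appear in Moser's work \cite{Mo}, and the bounds they give from the mass alone are of the type found by Boccardo and Gallou\"et \cite{BG}. The variables $y_i$ and their polytopes are used in \cite{SWa}, \cite{SWb}, and our tightness argument is essentially that of \cite{SWb}. What we add is the observation that the single estimate (\ref{0.4}), together with the identity (\ref{4.10}), replaces the rest of the proof. No result of \cite{SWb} is used. From \cite{SWa} the proof of (\ref{0.3}) takes only the construction of $\wt P$.

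\medskip
Sections 1 and 2 define the two processes. Section 3 proves tightness. Section 4 contains the two main steps, Propositions \ref{prop4.1} and \ref{prop4.2}. Section 5 deduces the convergence, and Section 6 records its consequence for condensation. Throughout, constants $c, c'$ may change from line to line and depend on the parameters $N, \lambda_\ell, a, \delta_\ell$ of Section 1. They never depend on $\ve$, $\kappa$ or $B$. Any other dependence is indicated.

\section{The set-up}

This section describes the model of \cite{SWb}. Let $N = 2n$ with $n \ge 4$, let $1 = \mu_1 < \dots < \mu_n$, and put $\lambda_{2i-1} = \lambda_{2i} = \mu_i$. For $x \in \IR^N$ we write
\begin{equation}\label{1.1}
H(x) = (|x|^2, |x|^2_{-1}) = \Big(\sum_\ell x_\ell^2, \; \sum_\ell x_\ell^2/\lambda_\ell\Big).
\end{equation}
Fix $a > 0$ and numbers $\delta_\ell \in (-1,0]$ with $\delta_{2i-1} = \delta_{2i}$. Let $\mu$ be the Gaussian measure with density $(\pi a)^{-N/2} e^{-|x|^2/a}$, and set
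\begin{equation}\label{1.2}
\wt L = \sum_\ell (\sigma_\ell\, \partial_\ell^2 - \lambda_\ell\, x_\ell\, \partial_\ell), \quad \mbox{where } \sigma_\ell = \frac a2\, \lambda_\ell (1+\delta_\ell) > 0 .
\end{equation}
The drift $B = \sum_\ell b(x)_\ell\, \partial_\ell$ is a vector field whose coefficients are quadratic forms, with ${\rm div}\, B = 0$ and $BH = 0$. The stirring fields $Z_1, \dots, Z_M$ are the rotations
\begin{equation}\label{1.3}
R_i = x_{2i}\,\partial_{2i-1} - x_{2i-1}\,\partial_{2i}, \quad 1 \le i \le n,
\end{equation}
together with the fields, indexed by the triples $J = (j,k,l)$ with $\lambda_j < \lambda_k < \lambda_l$,
\begin{equation}\label{1.4}
T_J = \Big(\frac{1}{\lambda_k} - \frac{1}{\lambda_l}\Big) x_k x_l\, \partial_j + \Big(\frac{1}{\lambda_l} - \frac{1}{\lambda_j}\Big) x_l x_j\, \partial_k + \Big(\frac{1}{\lambda_j} - \frac{1}{\lambda_k}\Big) x_j x_k\, \partial_l .
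\end{equation}
By inspection,
\begin{equation}\label{1.5}
{\rm div}\, Z = 0 \; \mbox{ and } \; ZH = 0, \quad \mbox{for } Z \in \{B, Z_1, \dots, Z_M\}.
\end{equation}

For $\ve > 0$ and $\kappa \in (0,1]$ we define $\Le$ by (\ref{0.1}). By (\ref{1.5}), for any smooth function $\psi(u,v)$ on $\IR^2$,
\begin{equation}\label{1.6}
\Le (\psi \circ H) = \wt L (\psi \circ H) = \sum_\ell \big\{ 2\sigma_\ell\, (D_\ell \psi) \circ H + x_\ell^2\, (A_\ell \psi) \circ H \big\},
\end{equation}
where $D_\ell = \partial_u + \lambda_\ell^{-1} \partial_v$ and $A_\ell = 4 \sigma_\ell D_\ell^2 - 2 \lambda_\ell D_\ell$. Taking $\psi = u^4$ and using $\lambda_\ell \ge 1$ gives
\begin{equation}\label{1.7}
\Le\, |x|^8 \le c'\, |x|^6 - 8\,|x|^8 \le c - |x|^8 .
\end{equation}

The operator $\Le$ is elliptic with smooth coefficients. With the Lyapunov function in (\ref{1.7}), it is classical that the associated diffusion does not explode and has a unique stationary distribution $\wt\mu_\ve$, see Chapters 3 and 4 of \cite{Kh}. We denote by $\Pe_x$ its law on $C(\IR_+,\IR^N)$ when started at $x$, by $\Pe = \int \wt\mu_\ve(dx)\, \Pe_x$ the stationary law, and by $\Ee_x$, $\Ee$ the expectations. The canonical process and filtration are $(X_t)$ and $(\cG_t)$, and
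\begin{equation}\label{1.8}
W_t = (U_t, V_t) = H(X_t), \quad t \ge 0 .
\end{equation}

\section{The limit diffusion process}

We now recall how $\wt P$ is defined. The map $H$ takes values in the cone $C = \{(u,v);\ 0 \le v \le u \le \lambda_N v\}$, whose interior is denoted by $\Co$. There are Lipschitz functions $q_\ell$ on $C$ such that
\begin{equation}\label{2.1}
q_\ell \circ H = E^\mu[x_\ell^2 \,|\, H], \quad \mbox{$\mu$-a.s., for $1 \le \ell \le N$},
\end{equation}
see (2.7) and Lemma 2.1 of \cite{SWa}. The effective generator is
\begin{equation}\label{2.2}
\wt A = \sum_\ell (2 \sigma_\ell\, D_\ell + q_\ell\, A_\ell),
\end{equation}
which is (3.6) of \cite{SWa} in our notation. We also write $(W_t)$ for the canonical process on $C(\IR_+,C)$, and $(\cF_t)$ for its filtration. A probability on this space is said to solve the martingale problem if
\begin{equation}\label{2.3}
\psi(W_t) - \int_0^t \wt A \psi(W_s)\,ds \; \mbox{ is an $(\cF_t)$-martingale, for all $\psi \in C_c^\infty(\Co)$}.
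\end{equation}
Here $\psi$ and $\wt A \psi$ are extended by zero outside $\Co$. By Lemma 3.1, Theorem 3.2 and Theorem 4.1 of \cite{SWa}, the operator $\wt A$ is elliptic in $\Co$; for each $w \in \Co$ there is a unique solution $\wt P_w$ that starts at $w$ and stays in $\Co$; and this diffusion has a unique stationary distribution $\wt\pi$ on $\Co$. One sets $\wt P = \int \wt\pi(dw)\, \wt P_w$.

\medskip
The following routine localization spares us any estimate near $\partial C$.

\begin{lemma}\label{lem2.1}
Let $Q$ be a probability on $C(\IR_+,C)$ satisfying {\rm (\ref{2.3})}, under which the law $\pi$ of $W_0$ is carried by $\Co$. Then $Q = \int \pi(dw)\, \wt P_w$.
\end{lemma}

\begin{proof}
Call $Q'$ the right member. Let $O_j$ be open sets increasing to $\Co$, with compact closures in $\Co$, and let $\tau_j$ be the exit time from $O_j$. Near $\overline{O}_j$, the operator $\wt A$ coincides with a uniformly elliptic operator on $\IR^2$ with bounded Lipschitz coefficients, whose martingale problem is well posed. The law up to time $\tau_j$ is therefore determined by the initial law, see Theorem 10.1.1 of \cite{SV}. Thus $Q$ and $Q'$ agree on $E \cap \{\tau_j > t\}$ for all $E \in \cF_t$. Since $Q'(\tau_j > t) \to 1$ as $j \to \infty$, they agree on $\cF_t$, for every $t$.
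\end{proof}

\section{Tightness}

Because of (\ref{1.6}), the fast terms play no role in this section.

\begin{proposition}\label{prop3.1}
For all $\ve$, $\kappa$, $x$ and $t \ge 0$,
\begin{equation}\label{3.1}
\Ee_x[U_t^4] \le e^{-t} |x|^8 + c \quad \mbox{and} \quad \Ee[U_t^4] \le c .
\end{equation}
As $\ve$ and $\kappa$ vary, the laws of $W$ under $\Pe$ are tight on $C(\IR_+,C)$, and so are its laws under $\Pe_x$ for fixed $x$.
\end{proposition}

\begin{proof}
By (\ref{1.7}), $e^t (U_t^4 - c)$ is a local supermartingale. Localization and Fatou's Lemma give the first bound. By stationarity and Jensen's Inequality, for any $k > 0$,
\[
\Ee[U_0^4 \wedge k] = \Ee[U_t^4 \wedge k] \le \int (e^{-t}|x|^8 + c) \wedge k \;\, d\wt\mu_\ve(x).
\]
Letting $t \to \infty$ and then $k \to \infty$ gives the second bound.

By (\ref{1.6}), each of $U$ and $V$ is the sum of a term with time derivative bounded by $c(1+U_t)$ in absolute value, and of a continuous local martingale whose bracket has time derivative at most $c\,U_t$. The H\"older and Burkholder-Davis-Gundy Inequalities yield, under either law,
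\[
\IE\big[|W_{t'} - W_t|^4\big] \le c\,(t'-t)^2 \sup_{s \ge 0} \IE[1 + U_s^4], \quad \mbox{for } 0 \le t \le t' \le t+1 .
\]
With (\ref{3.1}), Kolmogorov's tightness criterion applies.
\end{proof}

\section{Occupation densities}

This section contains the core of the proof. We first establish the estimate announced in (\ref{0.4}), in the weak form that we need. It holds for any initial law.

\begin{proposition}\label{prop4.1}
Let $\IE$ be the expectation for the diffusion generated by $\Le$, with an arbitrary initial law. Let $0 \le t < t'$, and let $F$ be $\cG_t$-measurable with values in $[0,1]$. There is an integrable function $r \ge 0$ on $\IR^N$ such that
\begin{equation}\label{4.1}
\IE\Big[F \int_t^{t'} g(X_s)\,ds\Big] = \int g\, r\, dx, \quad \mbox{for all bounded measurable $g$}.
\end{equation}
Moreover, for any ball $K$ centered at the origin, $g \in C_c^\infty(K)$ and $1 \le m \le M$,
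\begin{equation}\label{4.2}
\int_K r^{1+1/N} dx \le c \quad \mbox{and} \quad \Big| \int r\, Z_m g\, dx \Big| \le c\, \sqrt{\ve/\kappa}\; \sup |g|,
\end{equation}
where $c = c(K, t'-t)$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $K$ and $t'-t$. By (\ref{1.5}), the adjoint of $\Le$ with respect to Lebesgue measure is $\cS + \theta$, where $\theta = \sum_\ell \lambda_\ell$ and
\[
\cS = \sum_\ell (\sigma_\ell\, \partial_\ell^2 + \lambda_\ell\, x_\ell\, \partial_\ell) + \frac1\ve\, (-B + \kappa \cD).
\]
Since $F$ is $\cG_t$-measurable, It\^o's formula shows that $\IE[F \int_t^\infty (\partial_s + \Le)\phi(s,X_s)\,ds] = 0$ for all $\phi \in C_c^\infty((t,\infty) \times \IR^N)$. In other words, the measure $\rho = \IE[F;\, X_s \in dx]\,ds$ solves
\begin{equation}\label{4.3}
\partial_s \rho = \cS \rho + \theta \rho \quad \mbox{on } (t,\infty) \times \IR^N
\end{equation}
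in the sense of distributions. Distribution solutions of a parabolic equation with smooth coefficients and positive definite diffusion matrix are smooth (this is the case of Theorem 1.1 of \cite{Ho} in which no bracket is needed). So $\rho$ is a smooth non-negative function, and $\int \rho(s,x)\,dx \le 1$ for a.e.\ $s > t$, hence for all $s > t$ by Fatou's Lemma. The identity (\ref{4.1}) holds with $r = \int_t^{t'} \rho(s,\cdot)\,ds$.

\medskip
We set
\begin{equation}\label{4.4}
f = 1 + \rho \quad \mbox{and} \quad p = 1 - 1/N .
\end{equation}
Then $(\partial_s - \cS) f = \theta\rho \ge 0$, and the chain rule gives
\begin{equation}\label{4.5}
(\partial_s - \cS) f^p \ge p(1-p)\, f^{p-2} \Big( \sum_\ell \sigma_\ell (\partial_\ell f)^2 + \frac{\kappa}{2\ve} \sum_m (Z_m f)^2 \Big).
\end{equation}
Let $\chi \ge 0$ be a smooth compactly supported function of $|x|^2$, equal to $1$ on $K$. The key point is that $\Le \chi = \wt L \chi$ does not involve $\ve$. For $t < t_1 < t'$, integration by parts gives
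\[
\int_{t_1}^{t'}\!\! \int \chi\, (\partial_s - \cS) f^p\, dx\, ds \le \int \chi\, f^p(t',\cdot)\,dx + \int_{t_1}^{t'}\!\! \int f^p\, (\theta \chi - \wt L \chi)\,dx\,ds \le c,
\]
because $f^p \le 1 + \rho$ and $\rho(s,\cdot)$ has mass at most $1$. We insert (\ref{4.5}) and let $t_1$ decrease to $t$. This proves
\begin{equation}\label{4.6}
\int_t^{t'}\!\! \int_K f^{p-2} \Big( |\nabla f|^2 + \frac{\kappa}{\ve} \sum_m (Z_m f)^2 \Big)\, dx\, ds \le c .
\end{equation}

\medskip
For each $s$, H\"older's Inequality, followed by Sobolev's Inequality on $K$ for the function $f^{p/2}$, gives
\[
\int_K f^{p + \frac2N}\, dx \le \Big(\int_K f\, dx\Big)^{\frac2N} \Big(\int_K f^{\frac{pN}{N-2}}\, dx\Big)^{\frac{N-2}{N}} \le c \int_K \big(f^{p-2} |\nabla f|^2 + f^p\big)\, dx .
\]
By the choice of $p$ we have $p + 2/N = 1 + 1/N = 2-p$. Integrating in $s$ and using (\ref{4.6}), we find
\begin{equation}\label{4.7}
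\int_t^{t'}\!\! \int_K f^{2-p}\, dx\, ds \le c .
\end{equation}
The first bound in (\ref{4.2}) follows by Jensen's Inequality. For the second, $\int r\, Z_m g\,dx = - \int_t^{t'}\! \int g\, Z_m f\, dx\, ds$, and by the Cauchy-Schwarz Inequality, (\ref{4.6}) and (\ref{4.7}),
\[
\Big(\int_t^{t'}\!\! \int_K |Z_m f|\Big)^2 \le \Big(\int_t^{t'}\!\! \int_K f^{p-2} (Z_m f)^2\Big) \Big(\int_t^{t'}\!\! \int_K f^{2-p}\Big) \le c\, \frac{\ve}{\kappa}. \qedhere
\]
\end{proof}

We next identify the densities that the stirring leaves invariant.

\begin{proposition}\label{prop4.2}
Let $r$ be locally integrable on $\IR^N$, with
\begin{equation}\label{4.8}
\int r\, Z_m g\, dx = 0, \quad \mbox{for all $g \in C_c^\infty(\IR^N)$ and $1 \le m \le M$}.
\end{equation}
Then $r$ is a.e.\ equal to a measurable function of $H$.
\end{proposition}

\begin{proof}
Let $y(x) = (x_{2i-1}^2 + x_{2i}^2)_{1 \le i \le n}$. This map sends Lebesgue measure on $\IR^N$ to a constant multiple of Lebesgue measure on $O = (0,\infty)^n$. Further, $H = h \circ y$, where $h(y) = (\sum_i y_i, \sum_i y_i/\mu_i)$ is linear of rank $2$.

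By (\ref{4.8}) for $R_i$, the integral of $r$ against a test function does not change when that function is rotated in the plane of $x_{2i-1}, x_{2i}$. So $r$ is a.e.\ equal to its average over the $n$ angles. That is, $r = \wh r \circ y$ a.e., with $\wh r$ locally integrable on $O$.

\medskip
With $(e_i)$ the canonical basis of $\IR^n$, define for $3 \le i \le n$
\begin{equation}\label{4.9}
\xi_i = \Big(\frac{1}{\mu_2} - \frac{1}{\mu_i}\Big) e_1 + \Big(\frac{1}{\mu_i} - \frac{1}{\mu_1}\Big) e_2 + \Big(\frac{1}{\mu_1} - \frac{1}{\mu_2}\Big) e_i .
\end{equation}
These $n-2$ vectors are linearly independent and lie in $\ker h$, so they form a basis of $\ker h$. Fix $i$, and call $\alpha, \beta, \gamma$ the three coefficients in (\ref{4.9}). For $\varphi \in C_c^\infty(O)$ and $J = (j,k,l) \in \{1,2\} \times \{3,4\} \times \{2i-1,2i\}$, formula (\ref{1.4}) gives
\[
T_J (x_j x_k x_l\; \varphi \circ y) = (\alpha\, x_k^2 x_l^2 + \beta\, x_l^2 x_j^2 + \gamma\, x_j^2 x_k^2)\; \varphi \circ y + 2\, x_j^2 x_k^2 x_l^2\; (\xi_i \cdot \nabla \varphi) \circ y .
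\]
Summing over these eight triples, we obtain
\begin{equation}\label{4.10}
\sum_J T_J (x_j x_k x_l\; \varphi \circ y) = 2\, \big(\xi_i \cdot \nabla (y_1 y_2 y_i\, \varphi)\big) \circ y .
\end{equation}
Every function in $C_c^\infty(O)$ has the form $y_1 y_2 y_i\, \varphi$. Hence (\ref{4.8}) and (\ref{4.10}) show that $\xi \cdot \nabla \wh r = 0$ in the sense of distributions on $O$, for every $\xi \in \ker h$.

\medskip
Since $O$ is convex, this forces $\wh r$ to be a function of $h$. Indeed, if $\xi \in \ker h$ and $\phi \in C_c^\infty(O \cap (O - \xi))$, then $\phi(\cdot - \tau\xi)$ is supported in $O$ for $0 \le \tau \le 1$, and $\int \wh r(y)\, \phi(y - \tau \xi)\,dy$ has zero derivative in $\tau$. Thus $\wh r(y + \xi) = \wh r(y)$ for a.e.\ $y \in O \cap (O - \xi)$. By Fubini's Theorem, $\wh r$ is a.e.\ equal to its average over the bounded slice $O \cap (y + \ker h)$, and this average depends only on $h(y)$.
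\end{proof}

\section{The weak convergence result}

We can now prove the main result. Part i) with constant $\kappa$ is Theorem 5.1 of \cite{SWb}.

\begin{theorem}\label{theo5.1}
Let $\kappa = \kappa_\ve \in (0,1]$ be such that $\kappa_\ve/\ve \to \infty$ as $\ve \to 0$. Then, in the sense of weak convergence on $C(\IR_+,C)$, as $\ve \to 0$,

\smallskip\noindent
{\rm i)} the law of $W$ under $\Pe$ converges to $\wt P$;

\smallskip\noindent
{\rm ii)} if $H(x) \in \Co$, the law of $W$ under $\Pe_x$ converges to $\wt P_{H(x)}$.
\end{theorem}

\begin{proof}
We treat both cases together. By Proposition \ref{prop3.1}, it suffices to identify the limit $Q$ of the laws of $W$ along a sequence $\ve_k \to 0$ for which they converge. We write $\IE_k$ for the expectation corresponding to $\ve_k$.

\medskip
We first show that $Q$ satisfies (\ref{2.3}). Fix $0 \le t < t'$ and a continuous $\cF_t$-measurable function $F: C(\IR_+,C) \to [0,1]$. Let $r_k$ be the density given by Proposition \ref{prop4.1} for $\IE_k$ and the weight $F(W)$. By the first bound in (\ref{4.2}), along a subsequence,
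\begin{equation}\label{5.1}
\mbox{$r_k$ converges to some $r$, weakly in $L^{1+1/N}(K)$ for every ball $K$}.
\end{equation}
By the second bound, $r$ satisfies (\ref{4.8}), so it is a function of $H$ by Proposition \ref{prop4.2}. The density of $\mu$ is a positive function of $H$. Therefore
\begin{equation}\label{5.2}
r\,dx = (\bar r \circ H)\, d\mu, \quad \mbox{for some measurable function $\bar r$}.
\end{equation}
Let $\psi \in C_c^\infty(\Co)$. By (\ref{1.6}) and (\ref{2.2}), the function
\[
\Phi = \Le(\psi \circ H) - (\wt A \psi) \circ H = \sum_\ell (x_\ell^2 - q_\ell \circ H)\, (A_\ell \psi) \circ H
\]
is continuous, compactly supported and independent of $\ve$. By (\ref{2.1}), $E^\mu[\Phi \,|\, H] = 0$. We use in turn the convergence to $Q$, the martingale problem for $X$ with the test function $\psi \circ H$, (\ref{4.1}) and (\ref{5.1}), and finally (\ref{5.2}):
\begin{equation}\label{5.3}
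\begin{split}
& E^Q\Big[F\, \Big(\psi(W_{t'}) - \psi(W_t) - \int_t^{t'} \wt A \psi(W_s)\,ds\Big)\Big] \\
& \qquad = \lim_k \IE_k\Big[F(W) \int_t^{t'} \Phi(X_s)\,ds\Big] = \int \Phi\, r\,dx = E^\mu[\Phi\; \bar r \circ H] = 0 .
\end{split}
\end{equation}
(The conditioning in the last step is legitimate, because $\Phi$ is bounded and vanishes outside a ball $\{|x|^2 \le R\}$, which is $H$-measurable and on which $\bar r \circ H$ is $\mu$-integrable.) This proves (\ref{2.3}). In case ii), Lemma \ref{lem2.1} now gives $Q = \wt P_{H(x)}$.

\medskip
In case i), let $\pi$ be the law of $W_0$ under $Q$, and take $F = 1$, $t = 0$, $t' = 1$ above. Then $r_k$ is the density of $\wt\mu_{\ve_k}$. Testing (\ref{5.1}) with $\varphi \circ H$, for $\varphi$ continuous and compactly supported on $C$, shows that $\pi$ is the image of $r\,dx$ under $H$. The set $H^{-1}(\partial C)$ is the union of the planes of $x_1, x_2$ and of $x_{N-1}, x_N$, so it has Lebesgue measure zero. Thus $\pi(\Co) = 1$, and $Q = \int \pi(dw)\, \wt P_w$ by Lemma \ref{lem2.1}. As a limit of stationary laws, $Q$ is stationary. Hence $\pi = \wt\pi$ and $Q = \wt P$.
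\end{proof}

\begin{remark}\label{rem5.2}\rm
1) We only used that $B$ is smooth and satisfies (\ref{1.5}). The theorem thus holds for any such field, even one that varies with $\ve$.

\medskip\noindent
2) Part i) fails when $B = 0$ and $\kappa_\ve/\ve$ is a positive constant. In that case $\Le$ does not depend on $\ve$, so i) would mean that $W$ has law $\wt P$ under $\Pe$. The brackets $\langle U \rangle$, $\langle U,V \rangle$, $\langle V \rangle$ are determined by the path of $W$. Computing them from (\ref{1.6}) and from (\ref{2.2}) would give
\[
\sum_\ell \sigma_\ell\, \lambda_\ell^{-j}\, x_\ell^2 = \sum_\ell \sigma_\ell\, \lambda_\ell^{-j}\, q_\ell(H(x)), \quad \mbox{$\wt\mu_\ve$-a.s., for $j = 0,1,2$}.
\]
The left members are three linearly independent linear forms in $y(x)$, so one of them is not constant on $\ker h$. By Fubini's Theorem it can agree with a function of $h$ only on a Lebesgue null set. This is a contradiction, since $\wt\mu_\ve$ has a density by Proposition \ref{prop4.1}. \hfill $\square$
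\end{remark}

\section{Inviscid condensation bound}

We close by noting that Theorem 6.1 of \cite{SWb} follows as well, under the condition in (\ref{0.3}). Put $B_0 = a \sum_\ell (1+\delta_\ell)$ and $B_1 = a \sum_\ell \lambda_\ell (1+\delta_\ell)$.

\begin{corollary}\label{cor6.1}
If $\kappa_\ve/\ve \to \infty$, then for $2 \le i_0 \le n$,
\begin{equation}\label{6.1}
2 \lim_{\ve \to 0} \Ee[U_0 - V_0] \le \frac{B_1 - B_0}{\mu_{i_0} - 1} + \frac{\mu_2}{\mu_2 - 1} \sum_{k=1}^{i_0-2} \frac{B_0}{n-k}\,.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{theo5.1} and the uniform integrability provided by (\ref{3.1}), the limit exists and equals $\int (u-v)\,d\wt\pi$. Theorem 5.1 of \cite{SWa} states that twice this integral is at most the right member of (\ref{6.1}).
\end{proof}

\end{document}
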